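# Finding All Maximal Gapped Repeats and Palindromes in Optimal Output-Sensitive Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gapped repeat is a factor $uvu$ of a word, and a gapped palindrome is a factor $uvu^{\intercal}$; either is $\alpha$-gapped if $|uv|\le\alpha|u|$. The maximal $\alpha$-gapped repeats of a word of length $n$ could so far be listed in $O(\alpha n)$ or in $O(n\log n+\mathit{occ})$ time, where $\mathit{occ}$ is their number. We give a deterministic $O(n+\mathit{occ})$-time algorithm for integer alphabets, with no dependence on $\alpha$. It works for both repeats and palindromes, under any constant number of linear inequalities on $|u|$ and $|v|$. It also finds repeats with a fixed or bounded gap in optimal time, and a longest $\alpha$-gapped repeat or palindrome in $O(n)$ time. We further answer two questions of Kolpakov: repeats with slowly varying gap bounds can be listed within his bound on their number, and all maximal $\delta$-subrepetitions can be found in $O(n/\delta)$ time.

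## 1 Introduction

Two equal or mirrored factors lying close to each other model interspersed repeats and hairpins in genetic sequences, and listing them is a classical task of string processing [12]. The two factors are the *arms*, and the part between them is the *gap*. If the gap is unrestricted, a suffix tree lists all maximal repeats in $O(n+\mathit{occ})$ time, where $\mathit{occ}$ denotes the size of the output [12]. Brodal, Lyngsø, Pedersen and Stoye [4] showed in 1999 that a lower bound on the gap can be imposed for free. With an upper bound, their algorithm takes $O(n\log n+\mathit{occ})$ time.

Later work reduced the logarithmic overhead for particular upper bounds. The most studied one is $|uv|\le\alpha|u|$, which defines $\alpha$-gapped repeats and palindromes [19, 20]. We remove the overhead for all linear bounds at once. Our results, all deterministic and for integer alphabets, are the following.

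- Given a constant number of linear inequalities on the lengths of the arm and the gap, all maximal gapped repeats or palindromes satisfying them can be listed in $O(n+\mathit{occ})$ time. The coefficients are part of the input. In particular, this holds for maximal $\alpha$-gapped repeats and palindromes, for every $\alpha$ (Theorem 10).
- A longest $\alpha$-gapped repeat or palindrome can be found in $O(n)$ time (Corollary 11).
- All maximal $\delta$-subrepetitions can be listed in $O(n/\delta)$ time (Theorem 15).

Our starting point is the paper of Gawrychowski, I, Inenaga, Köppl and Manea [10]. They proved that a word has $O(\alpha n)$ maximal $\alpha$-gapped repeats and palindromes, and listed them in $O(\alpha n)$ time. Crochemore, Kolpakov and Kucherov [7] proved the same counting bound for repeats, with an algorithm for constant alphabets, and I and Köppl [13] improved the constants.

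The time $O(\alpha n)$ matches the output size only for words with $\Omega(\alpha n)$ repeats. For instance, a random word over $\sigma\ge2$ letters has $O(\alpha n/\sigma)$ of them in expectation. For $\alpha=\sigma=\log n$ this is linear, while the bounds of [4] and [10] are both $O(n\log n)$. The bound $O(n+\mathit{occ})$ was known for constant $\alpha$, and for palindromes whose gap lies in a fixed interval [19].

We also improve the $O(\alpha n)$ time for the longest $\alpha$-gapped repeat or palindrome [8], and the $O(n\log d+\mathit{occ})$ time for repeats with fixed gap $d$ [18]. Corollary 13 answers the algorithmic question left open in [16]. For subrepetitions, Kolpakov [17] obtained $O(\frac n\delta\log\frac1\delta)$ time and asked for $O(n/\delta)$, which is optimal in the worst case [7].

As in [10], we treat short and long arms separately. However, our main algorithm uses neither periodicity nor a bound on the number of repeats. For long arms we adapt the combination of sampling and heavy paths known from longest common factor problems [6, 9]; sampling with coprime steps appears in [11]. Most of the work concerns short arms. There we cut the positions into cells in which the gap constraint involves only polylogarithmically many buckets, however large the coefficients are. Pairs that are far apart in suffix order are then found by constant-time range queries, and the other pairs by computing on compressed coordinates.

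The algorithm of [4] remains more general in that it accepts arbitrary functions as gap bounds. Also, our constants are large, and we make no claim of practicality.

## 2 Preliminaries

We write $w[i,j]$ for the factor of $w$ from position $i$ to position $j$, and $w^{\intercal}$ for the mirror image of $w$. Intervals are sets of integers, and logarithms are binary. The *exponent* of a word is its length divided by its smallest period. An occurrence of a factor is *maximal* if extending it by one letter on either side destroys its smallest period. It is then a *run* if its exponent is at least 2, and a *maximal $\delta$-subrepetition* if its exponent is at least $1+\delta$ and less than 2.

Let $x,y$ be words, and regard $x[0]$, $x[|x|+1]$, $y[0]$, $y[|y|+1]$ as four distinct new letters. A **maximal match** of $x$ and $y$ is a triple $(i,j,\ell)$, with *length* $\ell\ge1$, such that
$$x[i,i+\ell-1]=y[j,j+\ell-1],\qquad x[i-1]\ne y[j-1],\qquad x[i+\ell]\ne y[j+\ell].$$
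This notion covers both of our objects. Let $|w|=n$.

- A **maximal gapped repeat** of $w$ is a maximal match of $w$ and $w$ whose gap $j-i-\ell$ is nonnegative.
- A **maximal gapped palindrome** of $w$ is a maximal match of $w^{\intercal}$ and $w$ whose gap $j+i-n-2$ is nonnegative. Its left arm ends at position $n+1-i$ of $w$, and its right arm starts at $j$.

These definitions agree with those of [10].

A **constraint** consists of a sign $\varepsilon\in\{1,-1\}$, integers $\ell_1,\ell_2$, and affine functions $f,g$. A maximal match is **admissible** if
$$\ell_1\le \ell\le \ell_2\qquad\text{and}\qquad f(\ell)\le j-\varepsilon i\le g(\ell). \tag{1}$$

We use the RAM with words of $\Theta(\log n)$ bits. Letters are integers in $[1,n]$. Parameters and coefficients are rationals with $O(\log n)$-bit numerators and denominators. Radix sort orders $m$ constant-length tuples of $O(\log n)$-bit integers in $O(n+m)$ time. It can therefore sort many lists of total length $O(n)$ together in $O(n)$ time. Suffix arrays and structures for constant-time longest common prefix (LCP) queries are built in linear time [2, 14]. We assume that $n$ exceeds a suitable constant.

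## 3 Pairs of points

This section collects three tools. The first two are versions of standard techniques: heavy paths [22], multidimensional divide and conquer [3], and packed lists [5].

Consider a list of objects $p_1,\dots,p_N$, called *points*, with *heights* $H[1],\dots,H[N-1]\in[0,M]$. For $u<v$ put
$$\lambda(p_u,p_v)=\lambda(p_v,p_u)=\min\{H[u],\dots,H[v-1]\}.$$
If the points are lexicographically sorted words and the heights are the LCPs of neighbours, then $\lambda$ is the LCP of two points.

**Lemma 1.** *Each point $p$ can be given a label consisting of values $P_h(p)\in[1,N]$ and $d_h(p)\in[0,M]$, for $1\le h\le\log N+2$, with the following property. For $p\ne q$, exactly one $h\le\log N+1$ satisfies*
$$P_h(p)=P_h(q)\quad\text{and}\quad P_{h+1}(p)\ne P_{h+1}(q),$$
*and for this $h$ we have $\lambda(p,q)=\min\{d_h(p),d_h(q)\}$. The labels can be computed in $O(N\log N)$ time, and in $O(N)$ time if a label fits in a machine word.*

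*Proof.* Build the Cartesian tree of $H$ in linear time, with the points as leaves. An inner node has its height as its value, and a leaf has value $M$. Values do not decrease downwards, and $\lambda(p,q)$ is the value of the lowest common ancestor.

Decompose the tree into heavy paths, and name each path by the index of its leaf. The path from the root to $p$ meets at most $\log N+1$ heavy paths. Let $P_h(p)$ be the $h$-th of them, and let $d_h(p)$ be the value of the last node visited on it. For larger $h$, repeat the last pair.

Then $P_h(p)=P_h(q)$ holds exactly up to the last heavy path common to the two root paths. On that heavy path, the higher of the two last visited nodes is the lowest common ancestor. This proves the property.

The unpadded labels are computed top-down. A child copies the label of its parent and either changes the last pair or appends one. ∎

From now on points are red or blue, and a *pair* $(r,b)$ consists of a red and a blue point. A **comparison** is a condition $\varphi(r)\bowtie\psi(b)$ with ${\bowtie}\in\{<,\le,=,\ne,\ge,>\}$.

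Fixing $h$ in Lemma 1, and fixing whether $d_h(r)\le d_h(b)$, partitions the pairs into $O(\log N)$ **classes**. Each class is defined by three comparisons. Within a class, $\lambda(r,b)$ is a function of $r$ alone or of $b$ alone.

**Lemma 2.** *Let $\Phi$ be a conjunction of $d=O(1)$ comparisons of $\beta$-bit nonnegative integers. Consider $N$ points, of which $\mathit{occ}$ pairs satisfy $\Phi$.*

*(a) If the compared values are available in constant time, these pairs can be listed in $O(N\beta^d+\mathit{occ})$ time.*

*(b) Suppose that points are records of $(\log\log n)^{O(1)}$ bits, that $\beta=O(\log\log n)$, and that the compared values can be computed from a record in $(\log n)^{O(1)}$ time. After $O(n^{2/3})$ preprocessing depending only on $\Phi$, any instance given as two packed lists can be solved in $O(1+N/\sqrt{\log n}+\mathit{occ})$ time.*

*If only one pair is required, the term $\mathit{occ}$ can be dropped.*

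*Proof.* (a) A call $(R,B,k,h)$ receives lists of red and blue points. All pairs of $R\times B$ satisfy the first $k-1$ comparisons, and all values of the $k$-th comparison on $R\cup B$ have the same $h$ leading bits. We start with $k=1$ and $h=0$.

If a list is empty, the call returns. If $k=d+1$, it outputs $R\times B$. If $h=\beta$, it calls $(R,B,k+1,0)$, provided that the $k$-th comparison allows equality. Otherwise it splits the lists into $R_0,R_1$ and $B_0,B_1$ by the next bit, and makes these calls:

- $(R_0,B_0,k,h+1)$ and $(R_1,B_1,k,h+1)$;
- $(R_0,B_1,k+1,0)$, if the comparison allows $<$;
- $(R_1,B_0,k+1,0)$, if the comparison allows $>$.

Exactly the pairs satisfying $\Phi$ are output, each once. A point entering comparison $k$ takes part in at most $\beta+1$ calls for that comparison. Each of them passes it to comparison $k+1$ at most once. So a point takes part in $O(\beta^d)$ calls, which gives the bound.

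(b) Let records have $\mu$ bits, and store $\kappa=\lfloor\log n/(4\mu)\rfloor$ of them per word. We tabulate all splits of lists of at most $\kappa$ records. For every two such lists, we also tabulate the pairs satisfying $\Phi$. This takes $\sqrt n\,(\log n)^{O(1)}$ time.

A call with $|R|,|B|\le\kappa$ is now answered from the table. Any other call costs $O((|R|+|B|)/\kappa)$ apart from its output, and this also pays for starting its at most four children. The total is $O(1+N\beta^d/\kappa+\mathit{occ})$, and $\beta^d/\kappa=O(1/\sqrt{\log n})$.

To find one pair, stop at the first output. ∎

The last tool shortens integers while preserving a whole family of inequalities.

**Lemma 3.** *Let $a$ be an integer, let $L\ge1$, and let $Z$ be a set of at most $s$ integers. With two sorts and $O(s)$ further time, we can map each $z\in Z$ to an integer $z^*\in[0,s^2(L+1)]$ such that, for all $z_1,z_2\in Z$ and $\ell\in[0,L]$,*
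$$z_1+a\ell\le z_2\iff z_1^*+\operatorname{sgn}(a)\,s\ell\le z_2^*.$$

*Proof.* Divide each $z$ by $\max\{|a|,1\}$, obtaining a quotient $q$ and a remainder $\rho$. The left inequality says that $(q_1+\operatorname{sgn}(a)\ell,\rho_1)$ is lexicographically at most $(q_2,\rho_2)$.

Replace each remainder by its rank $\rho^*\in[0,s-1]$ among the distinct remainders. Replace the quotients by numbers $q^*$ starting from 0, capping each difference between consecutive distinct quotients at $L+1$. A difference $q_2-q_1$ of absolute value at most $L$ is unchanged. Any other difference keeps its sign and still has absolute value above $L$. So the lexicographic comparisons are preserved, and we can take $z^*=sq^*+\rho^*$. ∎

## 4 Algorithms

Fix words $x,y$ with $|x|+|y|=n$ and a constraint (1). Let $\#$ and $\lozenge$ be new letters, and put
$$t=\lceil\log n\rceil^{14},\qquad L=t(t+1),\qquad s=L^5 .$$
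A match is *short* if its length is less than $L$, and *long* otherwise.

### 4.1 Short arms

We first normalize the constraint. Let $D>0$ be a common denominator of the coefficients of $f$ and $g$, and write $Df(\ell)=a\ell+c$. Put
$$X_i=D\varepsilon i+c,\qquad Y_j=Dj,\qquad W_\ell=D(g(\ell)-f(\ell))+1.$$
The second condition of (1) becomes
$$0\le Y_j-X_i-a\ell<W_\ell. \tag{2}$$

The lengths $\ell\in[\ell_1,\ell_2]\cap[1,L-1]$ with $W_\ell\ge1$ form an interval. As $W_\ell$ is affine, it is smallest at one end $\ell'$ and largest at the other end $\ell''$. Every $\ell\neq\ell'$ in the interval satisfies
$$W_\ell\ge W_{\ell''}\,\frac{|\ell-\ell'|}{|\ell''-\ell'|}\ge \frac{W_{\ell''}}{L}.$$
We process the single length $\ell'$ and the rest of the interval separately. So it suffices to handle an interval $\Lambda\subseteq[1,L-1]$ of lengths such that, for some integer $W\ge1$,
$$W/L\le W_\ell\le W\qquad\text{for all }\ell\in\Lambda. \tag{3}$$

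**Lemma 4.** *The integers can be partitioned into **cells** with the following properties.*

1. *Each cell is a union of $L$ equally spaced intervals of a common length at most $W$.*
2. *For each $Y$, the integers $X$ that satisfy $0\le Y-X-a\ell<W$ for some $\ell\in[0,L-1]$ are covered by at most nine cells.*

*The cell of an integer, and the covering cells for a given $Y$, can be computed in constant time.*

*Proof.* Let $A=\max\{|a|,W\}$. The cell of $X$ is named by
$$\big(\lfloor X/(LA)\rfloor,\ \lfloor (X\bmod A)/W\rfloor\big).$$
The first property is immediate.

In the second, $|Y-X|<LA$, which leaves three values for the first component. If $A=W$, the second component is 0. Otherwise $A=|a|$, so $X\bmod A$ is one of the residues of $Y,Y-1,\dots,Y-W+1$. These form an interval of length at most $W$, possibly together with a prefix of $[0,W-1]$. This leaves three values for the second component. ∎

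For each position $i$ of $x$, create a red point with *coordinate* $X_i$ and *left letter* $x[i-1]$, and place it in the cell of $X_i$. For each position $j$ of $y$, create a blue point with coordinate $Y_j$ and left letter $y[j-1]$ in each of the covering cells for $Y_j$. There are $m\le9n$ points.

Sort the points by cell, and within a cell by the rank of their suffixes in $x\#y\lozenge$. Call the resulting list $p_1,\dots,p_m$. If $p_k$ and $p_{k+1}$ are in the same cell, let $H[k]$ be the LCP of their suffixes, capped at $L$. Otherwise let $H[k]=0$. All this takes $O(n)$ time.

A pair $(r,b)$ is **good** if its left letters differ, $\ell=\lambda(r,b)$ belongs to $\Lambda$, and its coordinates satisfy (2). Since $0,L\notin\Lambda$, a good pair lies in one cell and $\ell$ is the true LCP of its suffixes. Together with Lemma 4, this shows that good pairs correspond bijectively to admissible matches with length in $\Lambda$.

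Cut the list into **blocks** of $s$ consecutive points; the last block may be shorter.

**Lemma 5.** *The good pairs whose points lie in the same block can be listed in $O(n+\mathit{occ})$ time. One with the largest $\lambda$ can be found in $O(n)$ time.*

*Proof.* Write $W_\ell=a'\ell+c'$. Then (2) consists of the two inequalities
$$X_i+a\ell\le Y_j\qquad\text{and}\qquad Y_j-(a+a')\ell\le X_i+c'-1 .$$
In every block, apply Lemma 3 once for each inequality, and apply Lemma 1 to the heights inside the block. Represent a point by a record containing its index in the block, the rank of its left letter among those of the block, its label, and its two shortened coordinates.

A record has $O((\log\log n)^2)$ bits. By sorting for all blocks together, we compute and pack the records in $O(n)$ time.

Fix one of the $O(\log s)$ classes of pairs. Being a good pair of this class is a conjunction of eight comparisons: three for the class, one for the left letters, two for $\lambda\in\Lambda$, and two for the shortened inequalities. The last four are comparisons because $\lambda$ depends on only one of the two points. After adding a common offset, all compared values are nonnegative and have $O(\log\log n)$ bits.

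As a condition on records, this conjunction is the same in all blocks, so its tables are built only once. By Lemma 2(b), all classes and blocks together take time
$$O\Big(\log s\cdot\big(n^{2/3}+m/s+m/\sqrt{\log n}\big)+\mathit{occ}\Big)=O\Big(\frac{n\log\log n}{\sqrt{\log n}}+\mathit{occ}\Big).$$

To maximize $\lambda$, use binary search on the lower end of $\Lambda$, keeping the same records and stopping each round at its first output. The $O(\log L)$ rounds take $O(n)$ time in total. ∎

**Lemma 6.** *The good pairs whose points lie in different blocks can be listed in $O(n+\mathit{occ})$ time. One with the largest $\lambda$ can be found in $O(n)$ time.*

*Proof.* We may assume $m>s$, so that there are at most $2m/s$ blocks. We identify points with their indices.

**Step 1: splitting into tasks.** Put $H[0]=H[m]=-1$. For $1\le k<m$, let $k^-$ be the largest index below $k$ with $H[k^-]\le H[k]$. Let $k^+$ be the smallest index above $k$ with $H[k^+]<H[k]$. These are computed with a stack in $O(m)$ time. Put
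$$U_k=[k^-+1,k],\qquad V_k=[k+1,k^+].$$
For $u<v$, the leftmost minimum of $H[u],\dots,H[v-1]$ is at $k$ exactly when $(u,v)\in U_k\times V_k$. So these products partition the set of all $u<v$, and $\lambda=H[k]$ on $U_k\times V_k$. We consider only those $k$ with $H[k]\in\Lambda$. For them, $U_k\cup V_k$ lies in one cell.

Let $Q$ be the block containing $k$. The part of $U_k\times V_k$ that crosses blocks is the disjoint union of
$$(U_k\cap Q)\times(V_k\setminus Q),\qquad (U_k\setminus Q)\times(V_k\cap Q),\qquad (U_k\setminus Q)\times(V_k\setminus Q). \tag{4}$$
Call the nonempty intervals $U_k\setminus Q$ and $V_k\setminus Q$ **outer ranges**. An outer range is determined by $Q$, its side, and the value $H[k]$. Thus there are $O(Lm/s)$ distinct outer ranges.

Now let $k_1<k_2$ belong to $Q$.

- If $V_{k_1}\not\subseteq Q$, then $H[k_1]\le H[k_2]$. Hence $k_2^-\ge k_1$, and $U_{k_1}$ is disjoint from $U_{k_2}$.
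- If $U_{k_2}\not\subseteq Q$, then $H[k_1]>H[k_2]$. Hence $k_1^+\le k_2$, and $V_{k_1}$ is disjoint from $V_{k_2}$.

So, over all $k\in Q$, the first two products in (4) split into at most $2|Q|$ products of a point and an outer range. We call these *point tasks*. The two conditions above cannot both hold, so the third product is nonempty for at most one $k\in Q$. We call it a *range task*.

Altogether there are $O(m)$ point tasks and $O(m/s)$ range tasks. Each task concerns one cell and one known length $\ell$.

**Step 2: keys and weights.** Fix $\ell\in\Lambda$. Divide $X_i+a\ell$ for a red point, or $Y_j$ for a blue point, by $W_\ell$. Denote the quotient by $q$ and the remainder by $\rho$. Then (2) holds exactly in the two disjoint cases
$$q(b)=q(r),\ \ \rho(r)\le\rho(b)\qquad\text{and}\qquad q(b)=q(r)+1,\ \ \rho(b)<\rho(r).$$
We handle them in separate passes. In each pass, a point gets a *key* and a *weight*, both depending on $\ell$ and computed on demand:

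| | red key | red weight | blue key | blue weight |
|---|---|---|---|---|
| first pass | $q$ | $\rho$ | $q$ | $-\rho$ |
| second pass | $q+1$ | $-\rho$ | $q$ | $\rho+1$ |

Call a red and a blue point *partners* if their keys are equal, their weights sum to at most 0, and their left letters differ. Each task has to list its pairs of partners.

For a given cell and length, call a key *relevant* if a red point with coordinate in that cell could have it. By (3), each of the $L$ intervals of the cell yields at most $L+1$ relevant keys. Index a relevant key by the first interval yielding it and by its offset from the smallest key of that interval. The intervals are equally spaced, so testing relevance and computing this index take $O(1)$ arithmetic operations.

**Step 3: queries on outer ranges.** A *query* specifies an outer range, a colour, a length $\ell$, a relevant key, a letter $\chi$ and a threshold $\theta$. It asks for the points of that range, colour and key that have weight at most $\theta$ and a left letter other than $\chi$. We show how to answer it in time proportional to one plus the size of the answer.

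Cut the list at both ends of every outer range. Call the pieces lying inside outer ranges *chunks*. There are $O(Lm/s)$ chunks, each within one cell, and every outer range is a sequence of consecutive chunks.

In each chunk, sort the points of each colour by coordinate. Give every point a pointer, in both directions of this order, to the nearest point with a different left letter; equal left letters are skipped similarly in [4]. This takes $O(n)$ time.

For a fixed colour, length and key, the points of a chunk form a subarray on which the weight is monotone. We call it a *slice*. A query restricted to one slice is answered by scanning from its light end and jumping over stretches with left letter $\chi$. The time is proportional to one plus the number of reported points.

A *summary* of a set of points is a subset of size at most two with the following property: for every letter $\chi$, it contains a lightest point among those with left letter other than $\chi$, if there are any. One is obtained by taking a lightest point, and a lightest point among those with a different left letter. A summary of the union of two summaries is a summary of the union of the two sets.

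For each cell that contains a chunk, each colour, each length and each relevant key, consider the sequence of slices of the chunks of that cell. Locate the slices by binary search, and read off their summaries using the pointers. Then store a summary of every $2^h$ consecutive slices, for all $h$, as in the sparse table of [2]. Any sequence of consecutive slices is the union of two stored ones, so its summary is available in constant time.

There are $O((Lm/s)\cdot L\cdot L^2)=O(m/L)$ slices. Hence the tables take $O((m/L)\log n)=O(n)$ time and space.

To answer a query, inspect the summary of the slices in its range. If it contains no qualifying point, the answer is empty. Otherwise scan the slice containing such a point, and recurse on the slices to its left and to its right. Each scan reports at least one point, which gives the claimed query time.

**Step 4: executing the tasks.** Consider a point task for a point $p$. If the key of $p$ is not relevant, then $p$ has no partner. Otherwise one query lists its partners. The query uses the opposite colour, the key and left letter of $p$, and the negated weight of $p$ as threshold.

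In a range task we take the red points from one range $U$ and the blue points from the other range $V$, and then exchange the roles. For each of the $O(L^2)$ relevant keys, obtain a summary of the blue points of $V$ with that key. A red point with that key has a partner in $V$ if and only if it has one in this summary. So two queries on $U$ list exactly the red points that have a partner. A point found by both queries is recognized in constant time. One more query for each such point lists its partners. The task therefore takes $O(L^2)$ time plus the size of its output.

The total time is $O(n+L^2m/s+\mathit{occ})=O(n+\mathit{occ})$. To maximize $\lambda$, stop each query at its first answer, so that each task yields a witness if it has one. Then choose a successful task with the largest $\ell$. This takes $O(n)$ time. ∎

Lemmas 5 and 6 settle the short matches.

**Lemma 7.** *The short admissible matches can be listed in $O(n+\mathit{occ})$ time, and a longest one can be found in $O(n)$ time.*

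### 4.2 Long arms

**Lemma 8.** *The long admissible matches can be listed in $O(n+\mathit{occ})$ time, and a longest one can be found in $O(n)$ time.*

*Proof.* The red points are now the positions $u$ of $x$ divisible by $t$. The blue points are the positions $v$ of $y$ divisible by $t+1$. There are at most $n/t$ points. Let $\lambda^-$ be the length of the longest common suffix of $x[1,u-1]$ and $y[1,v-1]$. Let $\lambda^+$ be the LCP of $x[u,|x|]$ and $y[v,|y|]$.

A pair with $\lambda^-<L\le\lambda^-+\lambda^+$ yields the long maximal match
$$(u-\lambda^-,\ v-\lambda^-,\ \lambda^-+\lambda^+).$$
Conversely, let $(i,j,\ell)$ be a long maximal match. By the Chinese remainder theorem, exactly one $k\in[0,L-1]$ satisfies $t\mid i+k$ and $(t+1)\mid j+k$. Since $k<\ell$, the pair $(i+k,j+k)$ exists and has $\lambda^-=k$ and $\lambda^+=\ell-k$. So every long maximal match arises from exactly one pair.

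We therefore have to list the pairs satisfying the five inequalities
$$\lambda^-<L,\qquad \max\{L,\ell_1\}\le\lambda^-+\lambda^+\le\ell_2,$$
$$f(\lambda^-+\lambda^+)\le v-\varepsilon u-(1-\varepsilon)\lambda^-\le g(\lambda^-+\lambda^+).$$

Using the suffix arrays of $x\#y\lozenge$ and $x^{\intercal}\#y^{\intercal}\lozenge$, order the points once by their suffixes and once by their mirrored prefixes. Apply Lemma 1 to both lists, with the LCPs of neighbours as heights. This takes $O(n)$ time.

Fix a class for each list; there are $O(\log^2n)$ choices. Now each of $\lambda^-$ and $\lambda^+$ depends on $u$ alone or on $v$ alone. The five inequalities are linear, so in each of them we can move the terms depending on $u$ to one side and the rest to the other. After clearing denominators and adding an offset, each becomes a comparison of nonnegative $O(\log n)$-bit integers.

Together with the six comparisons defining the two classes, we have eleven comparisons. By Lemma 2(a), all choices together take time
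$$O\big((n/t)\log^{13}n+\mathit{occ}\big)=O(n/\log n+\mathit{occ}).$$
A longest match is found by binary search on $\ell_1$, stopping each of the $O(\log n)$ rounds at its first output. ∎

Lemmas 7 and 8 give our main result.

**Theorem 9.** *Given words $x,y$ of total length $n$ and a constraint (1), the admissible maximal matches can be listed, each once, in $O(n+\mathit{occ})$ time. A longest one, if any exists, can be found in $O(n)$ time.*

## 5 Gapped repeats and palindromes

**Theorem 10.** *Let $w$ be a word of length $n$, and let a constant number of linear inequalities on the arm length and the gap be given. The maximal gapped repeats of $w$ satisfying them can be listed in $O(n+\mathit{occ})$ time, and one with the longest arm can be found in $O(n)$ time. The same holds for maximal gapped palindromes. In particular, this holds for maximal $\alpha$-gapped repeats and palindromes, for every $\alpha\ge1$.*

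*Proof.* For repeats take $x=y=w$ and $\varepsilon=1$. For palindromes take $x=w^{\intercal}$, $y=w$ and $\varepsilon=-1$. In both cases the gap is an affine function of $\ell$ and $j-\varepsilon i$.

Add the requirement that the gap lies in $[0,n]$. Strict inequalities can be made non-strict after clearing denominators. The system confines $\ell$ to an interval. It bounds $j-\varepsilon i$ from below by a maximum, and from above by a minimum, of $O(1)$ affine functions of $\ell$. Splitting the interval where these functions cross gives $O(1)$ disjoint constraints of the form (1). Apply Theorem 9 to each. ∎

Complementing the letters of $x$ gives the same result for reverse-complement palindromes. The next two corollaries concern repeats that need not be maximal.

**Corollary 11.** *For every $\alpha\ge1$, an $\alpha$-gapped repeat or palindrome of $w$ with the longest arm can be found in $O(n)$ time.*

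*Proof.* Extend an $\alpha$-gapped repeat $uvu$ to a maximal match $(i,i+p,\ell)$, where $p=|uv|$ and $\ell\ge|u|$. If $\ell\le p$, this is a maximal $\alpha$-gapped repeat. Otherwise $w$ contains a square with arm length $p\ge|u|$, and every square is $\alpha$-gapped. So it suffices to compare the result of Theorem 10 with a longest square. The latter is read off the runs, which are computable in $O(n)$ time [1].

Extending an $\alpha$-gapped palindrome outwards and inwards keeps it $\alpha$-gapped. The process ends with a maximal gapped palindrome, or with a maximal ordinary palindrome, whose gap is 0 or 1. Manacher's algorithm [21] lists the maximal ordinary palindromes in $O(n)$ time, and we test each of them. ∎

**Corollary 12.** *For every $d\ge0$, all occurrences of factors $uvu$ of $w$ with $|u|\ge1$ and $|v|=d$ can be listed in $O(n+\mathit{occ})$ time.*

*Proof.* Each occurrence extends to a unique maximal match $(i,i+p,\ell)$ of $w$ and $w$ with $p=|u|+d$, so $d+1\le p\le\ell+d$. Conversely, each such match contains exactly $\ell-(p-d)+1\ge1$ occurrences, at consecutive positions. Theorem 9 lists these matches. ∎

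Kolpakov [16] studied gaps between $g_1(\ell)$ and $g_2(\ell)$ for arbitrary functions $0<g_1\le g_2$. For a function $h$, let $\partial^+h$ and $\partial^-h$ be the suprema of $\max\{0,h(\ell+1)-h(\ell)\}$ and $\max\{0,h(\ell)-h(\ell+1)\}$. Put
$$\partial=\min\big\{\max\{\partial^+g_2,\partial^-g_1\},\ \max\{\partial^-g_2,\partial^+g_1\}\big\},\qquad \Delta=\sup_\ell\frac{g_2(\ell)-g_1(\ell)}{\ell}.$$
He proved that, when these values are finite, $O(n(1+\partial+\Delta))$ maximal gapped repeats obey the bounds. He asked whether they can be found within the same time.

**Corollary 13.** *If $g_1$ and $g_2$ can be evaluated in constant time, these repeats can be listed in $O(n(1+\partial+\Delta))$ time.*

*Proof.* We claim that $g_1(\ell)$ and $g_2(\ell)$ are within $(\partial+\Delta)\ell$ of $g_2(1)$. If the first maximum equals $\partial$, then
$$g_2(\ell)\le g_2(1)+\partial\ell,\qquad g_1(\ell)\ge g_1(1)-\partial\ell\ge g_2(1)-(\partial+\Delta)\ell.$$
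If the second does, then
$$g_2(\ell)\le g_1(\ell)+\Delta\ell\le g_2(1)+(\partial+\Delta)\ell,\qquad g_1(\ell)\ge g_2(\ell)-\Delta\ell\ge g_2(1)-(\partial+\Delta)\ell.$$

Let $c=\lceil g_2(1)\rceil$. In $O(n)$ time, compute the least integer $K\ge1$ with $c-K\ell\le g_1(\ell)$ and $g_2(\ell)\le c+K\ell$ for all $\ell\le n$. By the claim, $K\le\partial+\Delta+2$.

Use Theorem 10 to list the maximal repeats with gap between $\max\{1,c-K\ell\}$ and $c+K\ell$. Kolpakov's bound, applied to these two functions, shows that there are $O(Kn)$ of them. Discard those violating the original bounds. ∎

## 6 Subrepetitions

In this section a *repeat* is a maximal match $(i,i+p,\ell)$ of $w$ and $w$ with $p\ge1$; its arms may overlap. Its *period* is $p$, and its *span* is $w[i,i+p+\ell-1]$. We use three published results.

- For $\gamma>1$, there are fewer than $18\gamma n$ maximal $\gamma$-gapped repeats [10].
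- The exponents of all runs sum to less than $3n$ [1].
- After deterministic $O(n)$-time preprocessing, the following query takes constant time [15]: given a factor of $w$ by its endpoints and an integer $d\ge1$, return the lengths in $[d,2d-1]$ of its prefixes that are also its suffixes, as an arithmetic progression.

**Lemma 14.** *For every real $\gamma>0$, at most $21\gamma n$ repeats satisfy $p\le\gamma\ell$.*

*Proof.* Those with $\ell<p$ exist only if $\gamma>1$, and they are maximal $\gamma$-gapped repeats.

If $\ell\ge p$, the periodicity lemma shows that the smallest period $q$ of the span divides $p$. By maximality of the repeat, the span is then a run. The repeat is determined by this run and the positive integer $p/q$. Since $p\le\gamma\ell$, this integer is at most $\gamma$ times the exponent of the run. So there are at most $3\gamma n$ such repeats. ∎

**Theorem 15.** *For $0<\delta<1$, all maximal $\delta$-subrepetitions of a word of length $n$ can be listed in $O(n/\delta)$ time.*

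*Proof.* Put $\alpha=1/\delta$; we may assume $\alpha\le n$. By Theorem 9 and Lemma 14, we can list the set $\mathcal M$ of repeats with $p\le\alpha\ell$ in $O(\alpha n)$ time. Call those with $\ell<p$ *candidates*. The maximal $\delta$-subrepetitions correspond bijectively to the candidates whose span has no period smaller than $p$. As in [17], we detect a smaller period through a repeat that covers the candidate.

For each power of two $\tau\le n$, let
$$\mathcal M_\tau=\{(i,i+p,\ell)\in\mathcal M:\ \ell\ge\tau,\ p<2\alpha\tau\}.$$
A repeat belonging to at least $h$ of these sets satisfies $2^{h-1}<2\alpha\ell/p$, that is, $p<2^{2-h}\alpha\ell$. Lemma 14 gives
$$\sum_\tau|\mathcal M_\tau|\le\sum_{h\ge1}21\cdot2^{2-h}\alpha n=O(\alpha n). \tag{5}$$
In particular, all these sets can be built in $O(\alpha n)$ time.

Consider a candidate with span $w[b,e]$, and choose $\tau$ with $\tau\le\ell<2\tau$. The candidate belongs to $\mathcal M_\tau$. A period $q$ of the span with $p-\tau<q<p$ corresponds to a border of length $\ell+p-q\in[\ell+1,2\ell]$. We ask one query with $d=\ell+1$, and reject the candidate if it returns a proper border.

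Suppose instead that the span has a period $q\le p-\tau$. Extending it with this period gives a repeat with period $q$ and length greater than $\ell$. This repeat belongs to $\mathcal M_\tau$, and its span $w[b',e']$ satisfies
$$b'\le b,\qquad e'\ge e,\qquad \lfloor q/\tau\rfloor<\lfloor p/\tau\rfloor. \tag{6}$$
Conversely, any repeat satisfying (6) shows that the candidate must be rejected. It remains to test whether $\mathcal M_\tau$ contains such a repeat. We distinguish three cases.

**Case 1: $\lfloor b'/\tau\rfloor<\lfloor b/\tau\rfloor$.** Build a table whose entry $(u,v)$ is the largest $e'$ over the repeats of $\mathcal M_\tau$ with $\lfloor b'/\tau\rfloor<u$ and $\lfloor q/\tau\rfloor<v$. It has $O(\alpha n/\tau)$ entries and is filled by two-dimensional prefix maxima. A candidate is tested by comparing $e$ with the entry $(\lfloor b/\tau\rfloor,\lfloor p/\tau\rfloor)$.

**Case 2: $\lfloor e'/\tau\rfloor>\lfloor e/\tau\rfloor$.** This is symmetric, with a table storing the smallest $b'$.

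**Case 3: both rounded endpoints agree.** Group $\mathcal M_\tau$ by $(\lfloor b'/\tau\rfloor,\lfloor e'/\tau\rfloor)$, and sort each group by $b'$. One radix sort does this for all $\tau$. Within a group, the candidates with $\tau\le\ell<2\tau$ have periods $p=e-b+1-\ell$ differing by less than $3\tau$. So $v=\lfloor p/\tau\rfloor$ takes at most four values on them. For each value, scan the group and maintain the largest $e'$ among the repeats seen with $\lfloor q/\tau\rfloor<v$. A candidate with this value is tested once all repeats with $b'\le b$ have been seen.

Apart from sorting, the work for one $\tau$ is $O(\alpha n/\tau+|\mathcal M_\tau|)$. By (5), the total time, including sorting, is $O(\alpha n)=O(n/\delta)$. ∎
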